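# Groups and stable reducts without simplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a group G in a simple theory, Blossier, Martin-Pizarro and Wagner showed that a homomorphism to a group of a stable reduct accounts for all the dependence that the reduct sees between generic elements a, b and ab. We prove a sharper statement in arbitrary theories, assuming only that G carries a translation-invariant S1 ideal. We identify the relevant canonical base exactly, over one model that works for all generic pairs.

## 1. Introduction

Let T be a complete theory with monster model $\mathbb U=\mathbb U^{eq}$, and let G be a group type-definable over ∅. Let $T_0$ be a stable reduct of T, which may omit some sorts. Write $\mathbb U_0$ for the union of the sorts of $T_0^{eq}$, and put
$$[A]=\operatorname{acl}(A)\cap\mathbb U_0 .$$
The symbols $\perp$, $\operatorname{acl}_0$ and $\operatorname{tp}_0$ denote forking independence, algebraic closure and types **in $T_0$**. We write $\operatorname{Cb}(X/Y)$ for the least $\operatorname{acl}_0$-closed $C\subseteq\operatorname{acl}_0(Y)$ with $X\perp_C Y$. Juxtaposition means union for sets and product for group elements.

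### Previous results

The main theorem of [BMW] (Théorème 3.1) assumes that T is simple and that $T_0$ geometrically eliminates imaginaries. It gives a definable homomorphism φ from a subgroup of bounded index of G to a ∗-interpretable group of $T_0$ with the following property. For independent generics g, g′, after naming a suitable independent set D,
$$\operatorname{acl}(g)\operatorname{acl}(g')\ \perp_{\operatorname{acl}(\phi(gg'))\,\cap\,\operatorname{acl}_0(\operatorname{acl}(\phi(g))\operatorname{acl}(\phi(g')))}\ \operatorname{acl}(gg').\tag{0}$$
Here acl is restricted to real elements, and D is constructed from the pair.

Beyond simple theories, homomorphisms to groups of a stable theory have been constructed by:

- Montenegro, Onshuus and Simon [MOS, Theorem 2.19], for groups in algebraically bounded perfect fields that have an S1 ideal and satisfy a symmetry condition (F);
- Wang [W], for definably amenable groups in NIP theories whose algebraic closure is that of a superstable theory, and in certain NTP₂ or differential fields;
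- Bossut [Bo], for certain NSOP₁ fields.

For certain stable fields, Bartnick [Ba] obtains embeddings into algebraic groups. In these results the reduct controls algebraic or definable closure, so the group law is visible in the reduct from the start. For an arbitrary stable reduct, I know of no result stronger than [BMW].

### The new result

An **S1 ideal** on G is a proper ideal μ of relatively definable subsets of G, invariant under automorphisms and under left and right translations, such that for every indiscernible sequence $(c_i)$,
$$X(c_0)\notin\mu\ \Longrightarrow\ X(c_0)\cap X(c_1)\notin\mu .$$
One may first name a small set of parameters. An element of G is **wide over A** if it lies in no A-definable member of μ. We call (a,b) a **wide pair over A** if a is wide over A and b is wide over A,a.

S1 ideals exist in the following cases.

- T is simple. Take the non-generic sets. Wide pairs are then the pairs of independent generics.
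- T is NTP₂ and G is definable and definably amenable ([MOS, §3], [W, §2]).
- T is arbitrary and G has a left-invariant Keisler measure that is invariant over a small set (see the remark after Lemma 2). After expanding the language to make a measure definable, this covers all definable soluble groups and all groups definable in ultraproducts of finite structures.

A **character** over a model N is a relatively definable homomorphism $\chi:G_\chi\to H_\chi$, where $G_\chi\le G$ is type-definable of bounded index and $H_\chi$ is $T_0$-definable. All of these are to be defined over at most |T| parameters from N. For $g\in G$ put
$$\Phi_N(g)=\operatorname{acl}_0\big([N]\cup\{\chi(gm):\chi\text{ a character over }N,\ m\in G(N),\ gm\in G_\chi\}\big).$$
As usual, $G^{00}_N$ is the least N-type-definable subgroup of bounded index.

**Theorem 1.** *Let T be any theory, $T_0$ a stable reduct, and G a type-definable group with an S1 ideal. Let M be any $(2^{|T|})^+$-saturated model.*

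1. *For every wide pair (a,b) over M,*
$$\operatorname{Cb}\big([M,b][M,ab]\,/\,[M,a]\big)=[M,a]\cap\operatorname{acl}_0([M,b][M,ab])=\Phi_M(a).$$
*In particular, $[M,a]\perp_{\Phi_M(a)}[M,b][M,ab]$.*
2. *There are a connected group H, ∗-definable in $T_0$, and a ∗-definable homomorphism $\phi:G^{00}_M\to H$ such that $\Phi_M(a)=\operatorname{acl}_0([M],\phi(a))$ for all $a\in G^{00}_M$. Both are defined over M and do not depend on the ideal. The map φ sends wide elements to generics of H.*

This improves [BMW] in three ways.

- **Simplicity is removed.** Nothing is assumed about T or about its algebraic closure.
- **The base is uniform.** Every sufficiently saturated model works for all wide pairs. This is stronger than (0) even when T is simple.
- **The canonical base is identified.** It is the $T_0$-algebraic closure of [M] and φ(a), whereas (0) uses T-algebraic closures.

Section 7 recovers (0), removes (F) from the theorem of [MOS], and gives an application to finite groups. Section 8 shows that the S1 hypothesis cannot be dropped.

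The proof in [BMW] uses that a, b and ab are pairwise independent. In our setting such wide triples need not exist (Example 17). Instead we find a subset of [B,b], for a suitable model B, on which translations act by $T_0$-definable correspondences. It is analogous to the Kronecker factor in ergodic theory. This subset produces characters (§§3–5), which we then bring down to M (§6).

## 2. Wide elements

Replacing μ by $\mu\cap\mu^{-1}$ only enlarges the class of wide pairs. So we assume that μ is invariant under inversion.

We use two standard facts about $T_0$.

- **(C1)** $\operatorname{Cb}(X/Y)$ increases with X and contains $\operatorname{acl}_0(X)\cap\operatorname{acl}_0(Y)$. If $Y\subseteq Y'$ and $X\perp_YY'$, then $\operatorname{Cb}(X/Y')=\operatorname{Cb}(X/Y)$.
- **(C2)** If $X\perp_EY$ and $E\subseteq X'\subseteq X$, then $X\cap\operatorname{acl}_0(X'Y)\subseteq\operatorname{acl}_0(X')$.

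Call a model N *saturated over B* if it contains B and is $(|B|+|T|)^+$-saturated.

Parts (a) and (b) of the next lemma are standard [H2]. Part (c) is a variant of [BMW, Lemme 2.1].

**Lemma 2.**

*(a) Let g be wide over A. Then g, $g^{-1}$ and ugv, for $u,v\in G\cap\operatorname{acl}(A)$, are wide over acl(A). For any B, some $g'\equiv_Ag$ is wide over AB.*

*(b) Let $\bar c=(c_i)_{i<\omega}$ be A-indiscernible and g wide over $A,c_0$. Then there is $g'\equiv_{A,c_0}g$, wide over $A,\bar c$, such that $\bar c$ is indiscernible over acl(A,g′).*

*(c) If g is wide over $B\supseteq A$, then $[A,g]\perp_{[A]}[B]$.*

*Proof.* Part (a) follows from invariance and compactness. For the passage to acl(A), take the union of the finitely many A-conjugates of a set.

(b) Let $p(x,c_0)=\operatorname{tp}(g/A,c_0)$. Applying S1 repeatedly to blocks of the sequence shows that $\bigcup_ip(x,c_i)$ implies no formula in μ. So it has a realization g″ wide over $A,\bar c$. Since $\bar c$ is A-indiscernible, this wideness is part of the Ehrenfeucht–Mostowski type of $\bar c$ over A,g″. Extract an indiscernible sequence by Ramsey's theorem, and move it back to $\bar c$ by an automorphism over A. Indiscernibility over a set implies indiscernibility over its algebraic closure.

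(c) Assume A = acl(A). Let c enumerate acl(B), and let $c^0$ be its part in $\mathbb U_0$. The global $T_0$-types consistent with $\operatorname{tp}(c^0/A)$ form a nonempty closed A-invariant set. For a $T_0$-formula δ, their δ-restrictions have finitely many points of maximal Cantor–Bendixson rank. Keep only the types above these points, and repeat for every δ in turn.

By compactness some type q survives. Each of its δ-definitions has finite orbit over A, so q does not fork over [A]. Choose A-conjugates $c_i$ of c such that $(c_i^0)$ is a Morley sequence of q over [A]. By Ramsey's theorem and (b), we may assume that $c_0=c$ and that $(c_i)$ is indiscernible over [A,g]. By stability, $c^0\perp_{[A]}[A,g]$. ∎

By two applications of (a), a wide pair over A is a wide pair over some model saturated over A.

*Remark.* Extension and (b) do not use translation invariance. If μ is only left invariant, consider the sets that contain no $ab^{-1}$ with (a,b) a wide pair over their parameters. They form a proper ideal. It is invariant on both sides because $u\,ab^{-1}v=(ua)(v^{-1}b)^{-1}$, and it is S1 by two applications of (b). So a left-invariant S1 ideal, such as the null ideal of a measure as in §1, yields a two-sided one.

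Now let N be $|T|^+$-saturated and χ a character over N. Every coset of $G_\chi$ meets G(N), since the coset of an element is determined by its type over a model of size |T|. Different choices of m change χ(gm) only by a right factor in $H_\chi(N)$. Finite products of characters are characters. Hence each element of $\Phi_N(g)$ lies in $\operatorname{acl}_0([N],\chi(gm))$ for a single χ and m.

**Lemma 3.** *For such N and all $g,h\in G$,*
$$\Phi_N(g)=\Phi_N(g^{-1})\subseteq[N,g],\qquad \Phi_N(gh)\subseteq\operatorname{acl}_0(\Phi_N(g)\Phi_N(h)).$$

*Proof.* For $n\in G(N)$, the map $\chi^n(x)=\chi(n^{-1}xn)$ is a character, and $\chi(g^{-1}m)^{-1}=\chi^m(gm^{-1})$. If $ghm\in G_\chi$, choose $n\in G(N)$ with $gn\in G_\chi$. Then $\chi(ghm)=\chi(gn)\,\chi^n(hmn^{-1})$. ∎

## 3. A stabilizer theorem without symmetry

Fix a model B and a group H that is $T_0$-definable over [B]. Call $(g,\eta)\in G\times H$ **tame** if $\eta\in[B,g]$. Call it **wide over** $A\supseteq B$ if it is tame and g is wide over A.

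Extension and Lemma 2(b) hold for such elements. A translate over A of a wide element is wide as soon as it is tame. We also have a criterion for tameness:

$(*)$ *If x is wide over B,z and zx is tame, then z is tame.*

Indeed, write $z=(g,\eta)$ and $x=(h,\xi)$. Then $\eta=(\eta\xi)\xi^{-1}\in[B,g,h]$. By Lemma 2(c), $[B,g,h]\perp_{[B,g]}\eta$, so $\eta\in[B,g]$.

The next lemma is a case of Hrushovski's results on stable relations [H2, §2]. We include a proof.

**Lemma 4.** *Let P(x,u) and P′(x,v) be B-invariant relations on G×H. Let R(u,v) say that some x wide over B,u,v satisfies both. Suppose v is wide over B,u.*

*(a) The truth of R(u,v) depends only on tp(u/B) and tp(v/B).*

*(b) If P = P′, $v\equiv_Bu$, and P(x,u) has a solution wide over B,u, then R(u,v) holds.*

*Proof.* Fix a global coheir p of tp(u/B), and let u′ realize p over B,v. We show that R(u,v) ⇔ R(u′,v). This gives (a). It also gives (b), since there (v,u′) begins an indiscernible sequence and Lemma 2(b) yields R(u′,v).

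Choose $u_n,v_n$ inductively. Let $u_n$ realize p over B and the earlier terms. By Lemma 2(b), choose $v_n$ with $(u_i,v_n)\equiv_B(u,v)$ for all $i\le n$. Then $(u_i,v_j)\equiv_B(u',v)$ for $i>j$. By Ramsey's theorem we may assume that the sequence is B-indiscernible.

If $R(u_0,v_1)$ holds, Lemma 2(b) applied to $(u_{2i},v_{2i+1})_i$ gives $R(u_2,v_1)$. If $R(u_1,v_0)$ holds, the same lemma applied to $(u_{2i+1},v_{2i})_i$ gives $R(u_1,v_2)$. ∎

**Proposition 5.** *Suppose that $u=(g,\eta)$ is wide over B, that x is wide over B,u, and that ux is tame. Then there is a character χ over B such that, for every N saturated over B, we have $\eta\in\operatorname{acl}_0([N],\chi(gm))$ for some $m\in G(N)$.*

*Proof.* Let r be the set of realizations of tp(u/B), and let
$$\Sigma=\{z: zc\in r\text{ for some }c\in r\text{ wide over }B,z\}.$$
Then $\Sigma=\Sigma^{-1}\subseteq rr^{-1}$, and the elements of Σ are tame by $(*)$.

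*Step 1: if $u,v\in r$ and v is wide over B,u, then $uv^{-1}\in\Sigma$.*

The condition "$u^{-1}y$ is tame" has a wide solution, namely y = ux. By Lemma 4(b), there is y wide over B,u,v such that $u^{-1}y$ and $v^{-1}y$ are both tame. By $(*)$, $u^{-1}v$ is tame, and hence wide over B,u.

Thus the condition "$ut\in r$" has a wide solution t. By Lemma 4(b) again, some t wide over B,u,v has $ut,vt\in r$. Now c = vt witnesses $uv^{-1}\in\Sigma$.

Taking v wide over two given elements of r, we obtain $rr^{-1}\subseteq\Sigma\Sigma$.

*Step 2: the group $S=\langle\Sigma\rangle$ equals $(rr^{-1})^2$ and consists of tame elements.*

We adapt the induction in the proof of [MOS, Theorem 2.12]. Let R(z,c) say that some y wide over B,z,c satisfies $zy\in\Sigma$ and $y^{-1}c\in r$. We claim that R(z,c) holds whenever $z\in S$ and $c\in r$ is wide over B,z.

For z = 1, take $y=cv^{-1}$ with $v\in r$ wide over B,c, and use Step 1.

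Assume the claim for z, and let $s\in\Sigma$. Choose $c\in r$ wide over B,z,s with $sc\in r$. Let y witness R(z,sc), taken wide over B,z,s,c. Then $v=y^{-1}sc\in r$ is wide over the same set. By Step 1, $s^{-1}y=cv^{-1}$ is tame, so it is wide and witnesses R(zs,c). Lemma 4(a) now gives the claim for zs.

If y witnesses R(z,c), then $z=(zy)y^{-1}\in(rr^{-1})^2$, and z is tame by $(*)$. This proves Step 2.

*Step 3: the character.*

By Step 2, S is type-definable over B. Its fibre $Z=\{\zeta:(1,\zeta)\in S\}$ is type-definable and contained in [B], hence finite. The projection $G_1$ of S to G contains a wide element. So $G_1$ has bounded index, since an indiscernible sequence of distinct cosets would contradict Lemma 2(b).

Thus S induces a relatively definable homomorphism $\chi:G_1\to N_H(Z)/Z$. By compactness, χ extends to a function that is multiplicative on a relatively definable set $X_0\supseteq G_1$. Choose relatively B-definable sets $X_n\supseteq G_1$ with $X_{n+1}X_{n+1}^{-1}\subseteq X_n$. On the group $\bigcap X_n$ we obtain a character.

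Finally, N contains some $(g',\eta')\in r$, and $\chi(gg'^{-1})=\eta\eta'^{-1}Z$. Take $m=g'^{-1}$. ∎

## 4. From translations to characters

We use Hrushovski's group configuration theorem for possibly infinite tuples, as in [BMW, §3]. See [P, Theorem 5.4.5 and the remarks following it], and [H1] for the last sentence.

**Fact 6.** *In a stable theory, attach sets $\gamma_{ij}\supseteq E$ to the six edges of the complete graph on {0,1,2,3}. Suppose that each side of a triangle is algebraic over the other two, and that any three edges not forming a triangle are independent over E. Then, over some model $C\supseteq E$ independent from the six sets over E, there is a ∗-definable group with elements satisfying $\eta_{01}\eta_{12}=\eta_{02}$, where $\eta_{ij}$ is interalgebraic with $\gamma_{ij}$ over C. This group embeds, ∗-definably over C, in a product of definable groups.*

**Proposition 7.** *Let B be a model. Let $\bar h=(h_i)_{i<\omega}$ and y be in G, with $h_i$ wide over $B,h_{<i}$ and y wide over $B,\bar h$. Suppose that $\bar h$ is indiscernible over a set $A\supseteq B\cup\{y\}$.*

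*Let $W_i$ be $\operatorname{acl}_0$-closed sets with $[B]\subseteq W_i\subseteq[B,h_iy]$, obtained from $h_i$ by a rule invariant under $\operatorname{Aut}(\mathbb U/A)$. Suppose that they are pairwise $T_0$-interalgebraic over $[B,\bar h]$.*

*Put $g=h_0h_1^{-1}$ and $\gamma=\operatorname{Cb}(W_0W_1/[B,\bar h])$. Then $\gamma\subseteq[B,g]$, and $W_0,W_1$ are $T_0$-interalgebraic over γ. If N is saturated over B, each $e\in\gamma$ lies in $\operatorname{acl}_0([N],\chi(gm))$ for a character χ over B and some $m\in G(N)$. In particular, $\gamma\subseteq\Phi_N(g)$.*

*Proof.* Put $E=[B]$, $E'=[B,\bar h]$, $g_{ij}=h_ih_j^{-1}$ and $\gamma_{ij}=\operatorname{Cb}(W_iW_j/E')$. Lemma 2(c) gives $W_i\perp_EE'$. Since $W_iW_j\subseteq[B,g_{ij},h_jy]$, it also gives $\gamma_{ij}\subseteq[B,g_{ij}]$.

*Algebraicity.* From $W_iW_j\perp_{\gamma_{ij}}E'$ we get $W_j\subseteq\operatorname{acl}_0(W_i\gamma_{ij})$. Conversely, suppose $E\subseteq C\subseteq E'$ and $W_j\subseteq\operatorname{acl}_0(W_iC)$. Then $W_iW_j\perp_CE'$, so $\gamma_{ij}\subseteq\operatorname{acl}_0(C)$. Therefore
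$$\gamma_{ik}\subseteq\operatorname{acl}_0(\gamma_{ij}\gamma_{jk})\quad\text{for all distinct }i,j,k.$$

*Independence.* For i < j, the element $g_{ij}$ is wide over $B,h_{<j}$, so $\gamma_{ij}\perp_E[B,h_{<j}]$. Thus $\gamma_{01},\gamma_{02},\gamma_{03}$ are independent over E, and $\gamma_{12}\perp_E\gamma_{01}$.

With suitable enumerations, $(\gamma_{0j},W_j)_{j\ge1}$ is an E-indiscernible sequence. By stability it is an indiscernible set in $T_0$, so a $T_0$-automorphism over E exchanges its first two terms. This automorphism preserves the set $\gamma_{12}=\operatorname{Cb}(W_1W_2/\gamma_{01}\gamma_{02})$. Hence $\gamma_{12}\perp_E\gamma_{02}$.

By indiscernibility, the sides of every triangle are pairwise independent over E. So if an independent triple contains two sides of a triangle, replacing one of them by the third side preserves independence. Every spanning tree on {0,1,2,3} is reached from the star at 0 by such moves. Thus Fact 6 applies.

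*Removing the parameters.* Fix $e\in\gamma_{01}$. Project the group of Fact 6 to finitely many factors. We obtain a $T_0$-definable group H over a finite tuple $c\in C$, and $\eta,\xi\in H$, such that:

- η, ξ and ηξ are $T_0$-algebraic over c together with finite tuples from $\gamma_{01}$, $\gamma_{12}$ and $\gamma_{02}$ respectively;
- e is $T_0$-algebraic over c,η.

The existence of such a group and such elements is witnessed by one $T_0$-formula in c, e and these tuples. Since E is a model of $T_0$ and c is independent from the $\gamma_{ij}$ over E, we may take $c\in E$.

Now apply Proposition 5 to $u=(g_{01},\eta)$ and $x=(g_{12},\xi)$, whose product $(g_{02},\eta\xi)$ is tame. ∎

## 5. The theorem over a larger model

For a wide pair (a,b) over a model B, put
$$W(a,b)=\operatorname{Cb}([B,a][B,ab]/[B,b]).$$
Call the pair **complete over B** if, whenever it is a wide pair over $B'\supseteq B$,
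$$[B,ab]\ \perp_{[B,a][B,b]}\ [B',a][B',b].$$
This property depends only on tp(a,b/B).

**Lemma 8.** *A wide pair over M is complete over some model $B\supseteq M$.*

*Proof.* Call a set *good* if (a,b) is a wide pair over it. Good sets extend to good models, and unions of chains of good sets are good. Write $X(C)=[C,a][C,b]$.

Given a good model $B_n$, there is a good model $B_{n+1}\supseteq B_n$ such that
$$[B_n,ab]\perp_{X(B_{n+1})}X(B')\quad\text{for all good }B'\supseteq B_{n+1}.$$
Otherwise the $T_0$-type of $[B_n,ab]$ would have arbitrarily long forking chains. Start with $B_0=M$. Then $B=\bigcup B_n$ works, by base monotonicity and finite character. ∎

**Lemma 9.** *If (a,b) is complete over B and is a wide pair over $B'\supseteq B$, then*
$$\operatorname{acl}_0([B']\,W(a,b))=\operatorname{Cb}([B',a][B,ab]/[B',b]).$$

*Proof.* Write E, A, Y, Z for [B], [B,a], [B,b], [B,ab]. Write E′, A′, Y′ for [B′], [B′,a], [B′,b], and W for W(a,b). By Lemma 2(c), $A\perp_EE'$ and $A'\perp_{E'}Y'$.

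Completeness and $Z\perp_{AW}Y$ give $Z\perp_{AW}A'Y'$, hence $Z\perp_{A'W}Y'$. Also $A'\perp_{E'W}Y'$. So $A'Z\perp_{E'W}Y'$, which proves "⊇".

Next, $A\perp_EY'$ gives $A\perp_YY'$, and completeness gives $Z\perp_{AY}Y'$. Hence $AZ\perp_YY'$. By (C1), $W=\operatorname{Cb}(AZ/Y')\subseteq\operatorname{Cb}(A'Z/Y')$. The last set also contains E′, which proves "⊆". ∎

**Proposition 10.** *Let (a,b) be a wide pair over a model M. There is N saturated over M such that a is wide over N and*
$$\operatorname{Cb}([M,b][M,ab]/[M,a])\subseteq\Phi_N(a).$$

*Proof.* Take B from Lemma 8, and keep the notation A, Y, Z, W of the last proof. Put $c=\operatorname{Cb}(YZ/A)$. By Lemma 2(c) and (C1), c contains the canonical base in the statement. So it suffices to find N with $c\subseteq\Phi_N(a)$.

*Step 1: translations act on W.*

By Erdős–Rado, choose a B-indiscernible sequence $\bar h$ with $h_i$ wide over $B,h_{<i}$. Choose a wide pair $(a_*,y)$ over $B,h_0$ with $(a_*h_0^{-1},h_0y)\equiv_B(a,b)$. By two applications of Lemma 2(b), we may assume that $(a_*,y)$ is a wide pair over $B'=B\cup\bar h$ and that $\bar h$ is indiscernible over $B,a_*,y$.

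Each pair $(a_i,b_i)=(a_*h_i^{-1},h_iy)$ is complete over B and is a wide pair over B′. Put $W_i=W(a_i,b_i)$. By Lemma 9,
$$\operatorname{acl}_0([B']W_i)=\operatorname{Cb}([B',a_*][B,a_*y]/[B',y]).$$
The right side does not depend on i. So Proposition 7 applies, with the element $g_{01}=h_0h_1^{-1}$. Note that $b_0=g_{01}b_1$.

*Step 2: a translation that is wide over a.*

By Erdős–Rado, choose a B-indiscernible sequence $(a^j,g^j)_{j<\omega}$ in $\operatorname{tp}(a_1,g_{01}/B)$, with $g^1$ wide over $B,a^0,g^0$. By Lemma 2(b), there is b′ wide over B and the sequence, such that $(a^0,g^0,b')\equiv_B(a_1,g_{01},b_1)$ and the sequence is indiscernible over acl(B,b′).

After an automorphism over B, we may assume $(a^0,b')=(a,b)$. Since $a^1\equiv_{\operatorname{acl}(B,b)}a$, we have $W(a^1,b)=W$.

Put $g=g^1$. Then (a,g) is a wide pair over B, and b is wide over B,a,g. Choose N saturated over B such that (a,g) is a wide pair over N. Transporting the conclusion of Proposition 7 to $(a^1,g,b)$ gives sets
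$$V\subseteq[B,gb],\qquad\gamma\subseteq[B,g]\cap\Phi_N(g),\qquad\text{with}\quad\operatorname{acl}_0(V\gamma)=\operatorname{acl}_0(W\gamma).$$

*Step 3: comparing two canonical bases.*

Put $F=[B,a,g]$, $k=ag^{-1}$ and $c'=\operatorname{Cb}(VZ/F)$. Lemma 2(c) gives $YZ\perp_AF$, so $c=\operatorname{Cb}(YZ/F)$. Since $ab=k(gb)$, we have $VZ\subseteq[B,k,gb]$, and the same lemma gives $c'\subseteq[B,k]$. We claim that
$$\operatorname{acl}_0(c\gamma)=\operatorname{acl}_0(c'\gamma).\tag{1}$$

From $YZ\perp_{c\gamma}F$ and $V\subseteq\operatorname{acl}_0(Y\gamma)$ we get $c'\subseteq\operatorname{acl}_0(c\gamma)$.

Conversely, $VZ\perp_{c'\gamma}F$ gives $WZ\perp_{c'\gamma}F$. From $Y\perp_WAZ$ and $YZ\perp_AF$ we get $Y\perp_WFZ$. By transitivity, $YZ\perp_{c'\gamma}F$, so $c\subseteq\operatorname{acl}_0(c'\gamma)$. This proves (1).

*Step 4: conclusion.*

Both k and g are wide over N,a. So each of [N,k] and [N,g] is independent from [N,a] over [N].

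By Lemma 3, $\gamma\subseteq\Phi_N(g)\subseteq\operatorname{acl}_0(\Phi_N(k)[N,a])$. Then (1) and (C2) give
$$c'\subseteq[N,k]\cap\operatorname{acl}_0(\Phi_N(k)[N,a])=\Phi_N(k).$$
By Lemma 3 again, $\Phi_N(k)\subseteq\operatorname{acl}_0(\Phi_N(a)[N,g])$. Using (1) and (C2) once more,
$$c\subseteq[N,a]\cap\operatorname{acl}_0(\Phi_N(a)[N,g])=\Phi_N(a).\qquad∎$$

## 6. Descent, and proof of Theorem 1

**Lemma 11.** *Let ψ be a possibly infinite product of characters over a model N, defined on the intersection $G_\psi$ of their domains. Let L be the least subgroup of the target that is $T_0$-type-definable over [N] and contains $\psi(G^{00}_N)$. Let $z\in G_\psi$ be wide over N.*

*Then the coset Lψ(z) is $T_0$-type-definable over [N], and the global nonforking extension p of $\operatorname{tp}_0(\psi(z)/[N])$ is invariant under left translation by L. Hence L is connected and p is the generic type of this coset.*

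*Proof.* By stability, L is an intersection of relatively definable subgroups $L_j$ over [N]. If $z'\equiv_Nz$, then $z'z^{-1}\in G^{00}_N$. So each coset $L_j\psi(z)$ has its code in [N].

Let $g\in G_\psi$, and take $z'\equiv_Nz$ wide over a model containing N,g. Lemma 2(c), applied to z′ and gz′, shows that ψ(g)p does not fork over [N]. So p has bounded orbit under $G_\psi$. The N-type-definable group $\psi^{-1}(\operatorname{Stab}p)$ therefore contains $G_N^{00}$, and $L\le\operatorname{Stab}p$. ∎

**Proposition 12.** *Let M be $(2^{|T|})^+$-saturated, N saturated over M, and a wide over N. Then $[M,a]\cap\Phi_N(a)\subseteq\Phi_M(a)$.*

*Proof.* Let e belong to the left side. Choose $M_0\prec M$ of size at most |T| with $e\in[M_0,a]$. Let t enumerate a model of size at most |T| between $M_0$ and N such that
$$e\in\operatorname{acl}_0([t],\chi(am)),$$
for some character χ over t and some m in t.

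*A conjugate of t inside M.* For $\alpha<(2^{|T|})^+$, choose $t_\alpha$ in M realizing $\operatorname{tp}(t/M_0,t_{<\alpha})$. Infinitely many α give the same type $\operatorname{tp}(t_\alpha,t/M_0)$, and increasing pairs of these $t_\alpha$ have that same type. By Ramsey's theorem, for such an α and $t'=t_\alpha$, the pair (t′,t) begins an $M_0$-indiscernible sequence. Let χ′ and m′ be the conjugates of χ and m defined over t′.

By Lemma 2(a) and (b), there are x wide over N and $f\in[M_0,x]$ with
$$(x,f,t')\equiv_{M_0}(x,f,t)\equiv_{M_0}(a,e,t).$$
In particular,
$$f\in\operatorname{acl}_0([N],\chi(xm))\cap\operatorname{acl}_0([N],\chi'(xm')).\tag{2}$$

*Comparing χ and χ′.* Let $L\le H_\chi\times H_{\chi'}$ be the group of Lemma 11 for ψ = (χ,χ′), and let $D=\{u:(u,1)\in L\}$. We identify a coset Dβ with its code, a possibly infinite tuple from $\mathbb U_0$.

Suppose z is wide over N, and let $\beta=\chi(zn)$ and $\beta'=\chi'(zn')$ with $n,n'\in G(N)$. We claim that
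$$\operatorname{acl}_0([N],\beta)\cap\operatorname{acl}_0([N],\beta')=\operatorname{acl}_0([N],D\beta).\tag{3}$$

For a suitable $n''\in G(N)$, the pair (β,β′) is a right translate of ψ(zn″) by an element of [N]. By Lemma 11 it is generic in a right coset of L defined over [N]. The fibre of this coset over β′ is Dβ, which proves "⊇".

For "⊆", take u generic in D over [N],β,β′. Then (uβ,β′) and (β,β′) have the same $T_0$-type over [N]. Since uβ is generic in Dβ over [N],β,β′, we have $u\beta\perp_{[N],D\beta}\beta'$. Hence $\beta\perp_{[N],D\beta}\beta'$, which proves (3).

*Conclusion.* By (2) and (3), $f\in\operatorname{acl}_0([N],D\chi(xm))$. The pairs (χ(xm),f) and (χ(am),e) have the same type over t. By Lemma 2(c), both are independent from [N] over [t]. By stationarity they have the same $T_0$-type over [N]. So $e\in\operatorname{acl}_0([N],D\chi(am))$.

Choose $m''\in G(M)$ with $am''\in G_{\chi'}$. By (3), $e\in\operatorname{acl}_0([N],\chi'(am''))$. Now χ′ is a character over M, and $[M,a]\perp_{[M]}[N]$. By (C2), $e\in\Phi_M(a)$. ∎

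**Proof of Theorem 1.** Since $a=(ab)b^{-1}$, Lemma 3 and (C1) give
$$\Phi_M(a)\subseteq[M,a]\cap\operatorname{acl}_0([M,b][M,ab])\subseteq\operatorname{Cb}([M,b][M,ab]/[M,a]).$$
By Propositions 10 and 12, the last set lies in $\Phi_M(a)$. This proves part 1.

For part 2, let φ be the product of all characters over M, restricted to $G^{00}_M$. Let H be the group L of Lemma 11. If $a\in G^{00}_M$ and $am\in G_\chi$, then χ(am) = χ(a)χ(m). So $\Phi_M(a)=\operatorname{acl}_0([M],\phi(a))$. Lemma 11 gives the remaining assertions. ∎

## 7. Consequences

### The theorem of [BMW]

Let T be simple, and let g, g′ be independent generics. Choose a sufficiently saturated model M independent from them. Theorem 1, applied to the wide pair $(gg',g'^{-1})$, gives
$$[M,gg']\perp_{\Phi_M(gg')}[M,g][M,g'].$$
The homomorphism in (0) is chosen in [BMW, Lemme 3.3] to have minimal kernel up to commensurability. So the values of any character are algebraic over M and its values. By Lemma 3 and geometric elimination of imaginaries, the $\operatorname{acl}_0$-closure of the base in (0), taken over M, contains $\Phi_M(gg')$. This proves (0) with D = M.

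### Finite kernels

**Corollary 13.** *Suppose G consists of finite tuples from $\mathbb U_0$, and that $a\in\operatorname{acl}_0([M,b][M,ab])$ for some wide pair as in Theorem 1. Then some character has finite kernel.*

*Proof.* By Theorem 1, there are a character χ and a wide element z = am with $z\in\operatorname{acl}(M,\chi(z))$. Suppose that ker χ contains an M-indiscernible sequence of distinct elements $k_i$. By Lemma 2, some x has $k_ix\equiv_Mz$ for all i. These infinitely many elements have the same image under χ, which contradicts algebraicity. ∎

The next result removes condition (F) and perfectness from [MOS, Theorem 2.19]. Its hypothesis on acl holds in algebraically bounded fields. It also holds whenever acl(A) is algebraic over the differential or difference field generated by A.

**Corollary 14.** *Let K be a monster model of a theory of fields with extra structure. Suppose that, for real algebraic closure, $\operatorname{acl}(A\cup A')$ is always algebraic over the compositum of acl(A) and acl(A′). Let $G\subseteq K^n$ be a type-definable group with an S1 ideal. Then a type-definable subgroup of bounded index maps definably, with finite kernel, into the K-points of an algebraic group over K.*

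*Proof.* Take a small $B_0\prec K$. Let T be the elementary diagram of the pair $B=(B_0^{alg},B_0)$, with monster model (Ω,K). Let $T_0$ be the theory of the pure field Ω.

Every automorphism of K over $B_0$ extends to (Ω,K) over B. So K is stably embedded with no new structure [CH, Appendix], and the ideal remains S1.

Choose $\bar h$ and y as in Proposition 7, using Lemma 2(b). Let $W_i$ be the $\operatorname{acl}_0$-closure of $\operatorname{acl}_K(B_0,h_iy)$. By hypothesis, the $W_i$ are interalgebraic over $[B,\bar h]$, and $g=h_0h_1^{-1}\in\operatorname{acl}_0(W_0W_1)$. By (C1), $g\in\gamma$. Apply Proposition 7 with g wide over N. The argument of Corollary 13 then gives a character χ over B with finite kernel.

By the Weil–Hrushovski theorem, we may assume that its target is an algebraic group. This group and χ are defined over a finite extension $B_1$ of $B_0$. The values of χ are fixed by $\operatorname{Aut}(\Omega/KB_1)$. By compactness they are therefore $KB_1$-rational, after composing with a fixed power of Frobenius in positive characteristic. Weil restriction from $KB_1$ to K finishes the proof. ∎

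### Arbitrary functions on alternating groups

In the following application nothing is known about algebraic closure in T.

**Corollary 15.** *For all k, d and ε > 0 there is D with the following property. Let $n\ge D$, let F be an algebraically closed field, and let $f_1,f_2,f_3:A_n\to F^k$ be any functions. Suppose that the preimage under each $f_i$ of every hypersurface of degree at most D has density at most 1/D. Then, for every nonzero polynomial P of degree at most d,*
$$P(f_1(x),f_2(y),f_3(xy))=0$$
*holds for at most $\varepsilon|A_n|^2$ pairs (x,y).*

*Proof.* Take an ultraproduct of counterexamples with D → ∞, in a language making the counting measure definable. The null sets form an S1 ideal on the resulting group G. Let $T_0$ be the theory of the field.

We first show that all characters are trivial. Call a permutation *large* if it moves at least half the points. By [LS], every element of $A_n$ is a product of boundedly many conjugates of any large element. So a normal subgroup of G containing a large element is G.

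Every finite group embeds in G with all nontrivial elements large: use an even number of copies of its regular action. By saturation, G has unboundedly many elements with pairwise large quotients. Hence G has no proper subgroup of bounded index. A nontrivial character would therefore embed every finite alternating group in a single algebraic group, which is impossible.

Now view P as a polynomial in its first k variables, and let Q be a nonzero coefficient. Since y and xy are independent and uniformly distributed, $Q(f_2(y),f_3(xy))=0$ has probability at most 2/D. So the pairs with P = 0 and Q ≠ 0 have positive measure.

By averaging, this set contains a wide pair (a,b) over a sufficiently saturated model M containing the coefficients of P. By hypothesis, the coordinates of $f_1(a)$ are algebraically independent over the field of M. Since $\Phi_M(a)=[M]$, Theorem 1 shows that they remain so after adjoining $f_2(b)$ and $f_3(ab)$. Then P = 0 forces Q = 0, a contradiction. ∎

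## 8. Sharpness

**Example 16 (S1 cannot be dropped, even under NIP).** Let T be the theory of $\mathbb Q_p$, let $T_0$ be its value group as a pure group, and let $G=SL_2$. We show that Theorem 1(1) fails for every proper translation-invariant ideal.

The group G is perfect and has no proper subgroup of bounded index. Groups interpretable in $T_0$ are abelian-by-finite [HP]. So all characters are trivial, and $\Phi_M(a)=[M]$ for all a.

Put $\ell(g)=-\min v(g_{ij})$. Then $\ell(gh)\le\ell(g)+\ell(h)$ and $\ell(g^{-1})=\ell(g)$. Take g with ℓ(g) above the value group of M, and take x wide over M,g. One of x and gx, call it a, has $\ell(a)\notin M$.

Take $b_0$ wide over M,a. After scaling, a and $b_0$ have nonzero reductions modulo p. Since $SL_2(\mathbb F_p)$ is transitive on nonzero vectors, some $s\in SL_2(\mathbb Z)$ satisfies $\ell(asb_0)=\ell(a)+\ell(sb_0)$. With $b=sb_0$, the pair (a,b) is wide, and
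$$\ell(a)=\ell(ab)-\ell(b)\in[M,a]\cap\operatorname{acl}_0([M,b][M,ab]),$$
although $\ell(a)\notin\Phi_M(a)$.

**Example 17 (the distinguished role of a is necessary).** Let G be the additive group of an algebraically closed valued field. Let μ be the ideal of bounded sets, and let $T_0$ be the value group as a pure group. The ideal is S1, since its complement is an invariant type.

For a wide pair (a,b), we have $v(a+b)=v(b)$. So $[M,a+b]=[M,b]\ne[M]$, and this set is independent from [M,a] over [M]. By Theorem 1, $\Phi_M(a)=[M]$. Since $a+b\equiv_Ma$, also $\Phi_M(a+b)=[M]$. Thus
$$[M,a+b]\not\perp_{\Phi_M(a+b)}[M,a][M,b].$$
Moreover, for any x and y, two of v(x), v(y), v(x+y) are equal. So there is no pairwise independent triple of wide elements x, y, x+y, as the proof in [BMW] would require.
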